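\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Universal Lie nilpotent algebras of arbitrary index]{On universal
Lie nilpotent associative algebras of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

For a unital associative algebra $A$ over $\C$, put $L_1(A)=A$,
$L_{i+1}(A)=[A,L_i(A)]$ and $M_i(A)=AL_i(A)A$. Write $A_n$ for the free
algebra on $x_1,\ldots,x_n$, and set $M_{n,i}=M_i(A_n)$ and
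$Q_{n,i}=A_n/M_{n,i}$. The $Q_{n,i}$ are the universal Lie nilpotent
algebras: every algebra with $n$ generators in which all commutators of
length $i$ vanish is a quotient of $Q_{n,i}$.

Feigin and Shoikhet \cite{FS} identified $Q_{n,3}$ with the even
differential forms on $\C^n$ under the Fedosov product. Etingof, Kim and
Ma \cite{EKM} described $Q_{n,4}$. They also showed that the associated
graded algebra of $Q_{n,i}$ under the Lie filtration is
$\C[x_1,\ldots,x_n]\otimes\Lambda_{n,i}$ with $\Lambda_{n,i}$ finite
dimensional, and asked for the $GL(n)$-module structure of
$\Lambda_{n,i}$ (\cite{EKM}, Question 2.3). The answer is known for
$i=4$ (\cite{V,EKM}), for $i=5$ (\cite{SV}; a basis is given in
\cite{P2}), and for $n\le3$, where it follows from \cite{P1}. For general
$n$ and $i$, there are generating sets of the ideal $M_{n,i}$
\cite{CK,DK}, bounds on the Young diagrams which occur \cite{Ke,H1}, and
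lists of some diagrams which do occur \cite{H2}.

In this paper we describe $Q_{n,i}$ for all $n$ and $i$. Let
$C_n=\C\langle x_1,\ldots,x_n,dx_1,\ldots,dx_n\rangle$ be the superalgebra
of noncommutative differential forms. Equip its even part with the
Fedosov product $u*v=uv+\frac12du\,dv$ (cf.\ \cite{CQ}), and let
$\Phi:A_n\to(C_n^{\rm ev},*)$ be the homomorphism fixing the $x_a$. Let
$F^\bullet$ be Kapranov's commutator filtration \cite{Ka}: $F^w$ is
spanned by the products of Lie monomials with at least $w$ brackets in
total. Our main result, Theorem \ref{main}, is the equality
$$
M_{n,i}=F^{i-1}A_n\cap\Phi^{-1}(F^kC_n),\qquad
k=\left\lfloor\frac{i-1}{2}\right\rfloor,
$$
together with a closed formula for the $GL(n)$-module $\Lambda_{n,i}$.
Thus $Q_{n,i}$ is an explicit subalgebra of
$A_n/F^{i-1}\times C_n^{\rm ev}/F^k$, and the question of \cite{EKM} is
answered in full. As corollaries we obtain the asymptotics of the
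codimensions of the identity of Lie nilpotency, and the composition
factors of $M_{n,i}/M_{n,i+1}$ over the Lie algebra of vector fields.

The map $\Phi$ lifts the map of \cite{FS}. Other algebras of Grassmann
type have been used to show that particular elements are not in
$M_{n,i}$, notably the extended Grassmann algebras of Grishin and
Pchelintsev \cite{GP} and the tensor products of Grassmann algebras of
Deryabina and Krasilnikov \cite{DeK}. The form of our theorem was
suggested by the description of powers of determinantal ideals as
intersections of symbolic powers \cite{DEP}. Besides the PBW theorem, its
proof uses Bott's theorem on projective space and a theorem of Bapat and
Jordan \cite{BJ}.

\section{The associated graded algebra of $A_n$ and the Fedosov map}

Let $V$ be the span of $x_1,\ldots,x_n$, and write $A=A_n$, $C=C_n$,
$M_i=M_{n,i}$. All our constructions are functorial in $V$, and we adjoin
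new variables when convenient. We follow the Koszul sign rule. The odd
copy of $V$ with basis $\xi_a=dx_a$ is denoted by $dV$, so that
$C=T(V\oplus dV)$. The odd derivation $d$ satisfies $d\xi_a=0$.

For a superspace $W$, let $\ell(W)$ be the free Lie superalgebra and
$\ell'(W)$ its commutant. Let $P(W)=\Sym\ell(W)$ be the free Poisson
superalgebra, graded by the number of brackets. In $T(W)$ we have
$F^aF^b\subset F^{a+b}$ and $[F^a,F^b]\subset F^{a+b+1}$, and the PBW
theorem gives $\gr_FT(W)=P(W)$. We put
$$
P=P(V)=\cO\otimes\Lambda,\qquad \cO=\Sym V,\qquad
\Lambda=\Sym\ell'(V),\qquad y_{ab}=\{x_a,x_b\},
$$
$$
B=P(V\oplus dV)=\cO\otimes B^\circ,\qquad
B^\circ=E\otimes\Sym\ell'(V\oplus dV),
$$
where $E$ is the exterior algebra on the $\xi_a$. The number of brackets
is called the \emph{weight} in $P$ and the \emph{level} in $B$, and is
written as a subscript. A superscript on $B$ or $C$ denotes the degree in
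the $\xi_a$.

In degree $m$, the space $F^wA$ is the $(m-w)$-th term of the Lie
filtration of \cite{EKM}. Hence $\Lambda_{n,i}$ is the image of $\Lambda$
in $P/\gr M_i$.

\begin{lemma}\label{easy}
We have $M_i\subset F^{i-1}A$ and $\Phi(M_{2k+1})\subset F^kC$.
\end{lemma}

\begin{proof}
The first inclusion is clear. For even $u,v\in C$ we have
\begin{equation}\label{star}
u*v-v*u=[u,v]+du\,dv-\tfrac12[du,dv].
\end{equation}
If $u\in F^aC$, this is $du\,dv$ modulo $F^{a+1}C$. Since $du\,dv$ is
closed, a second $*$-commutator lies in $F^{a+1}C$. So
$\Phi(L_{2k+1})\subset F^kC$, and the even part of $F^kC$ is an ideal for
$*$.
\end{proof}

Filter $C^{\rm ev}$ by $\widetilde F^w=\sum_{j+e\ge w}F^jC^{2e}$. By
\eqref{star}, the associated graded Poisson algebra of $(C^{\rm ev},*)$
is $B^{\rm ev}$ with its usual product and the new bracket
$$
\{u,v\}'=\{u,v\}+du\,dv.
$$
We have $\Phi(F^wA)\subset\widetilde F^w$, so $\Phi$ induces the Poisson
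homomorphism
$$
\phi:P\to(B^{\rm ev},\{\,,\}'),\qquad \phi(x_a)=x_a.
$$
Let $\phi_j(f)$ be the component of $\phi(f)$ of level $j$. Then
$\phi_j(P_w)\subset B_j^{2(w-j)}$. Define
$$
I^k=\{f\in P:\ \phi_j(f)=0\text{ for all }j<k\}.
$$
This ideal is graded by the weight and by the degree in each variable.
By construction,
\begin{equation}\label{grin}
\gr\Phi^{-1}(F^kC)\subset I^k.
\end{equation}

The map $\phi$ is $\cO$-linear and takes $\Lambda$ into $B^\circ$, so
$I^k=\cO\otimes(I^k\cap\Lambda)$. It commutes with the projections
$\pi:P\to\Lambda$ and $\pi:B\to B^\circ$ given by the augmentation of
$\cO$. It also intertwines a substitution $x_a\mapsto f_a$ in $P$ with
the substitution $x_a\mapsto\phi(f_a)$, $\xi_a\mapsto d\phi(f_a)$ in $B$.
In particular, $I^k$ is stable under substitutions.

An \emph{operator} is an element $r$ of $P(V\oplus\C z)$ which is linear
in the new variable $z$. We write $r(f)$ for the result of substituting
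$f$ for $z$. The operators form the space $P\otimes T(V)z$, where $T(V)$
acts by the maps $\ad x_a=\{x_a,\cdot\}$. Those in
$\Lambda\otimes T(V)z$ are called \emph{proper}. Every operator has a
unique expansion
\begin{equation}\label{expand}
r=r_0z+\sum_{a=1}^nr_a(\{x_a,z\}),
\end{equation}
where $r_0\in P$ and the $r_a$ are operators. If $r$ is proper, so are
the $r_a$, and if $r\in\Lambda(V\oplus\C z)$, then $r_0=0$.

Similarly, let $U=B\otimes T(V\oplus dV)$ be the algebra generated by the
multiplications by elements of $B$ and by $\ad x_a$, $\ad\xi_a$. It is
graded by level, each $\ad$ having level $1$. It contains the subalgebra
$U^\circ=B^\circ\otimes T(V\oplus dV)$, and
\begin{equation}\label{free}
U=B\oplus\bigoplus_aU\ad x_a\oplus\bigoplus_aU\ad\xi_a,
\end{equation}
each summand but the first being a free left $U$-module. For an operator
$r$, define $\alpha(r),\beta(r)\in U$ by
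$$
\phi(r)=\alpha(r)z+\beta(r)\,dz,
$$
and let $\alpha_j(r),\beta_j(r)$ be their components of level $j$. Then
$\phi(r(f))=\alpha(r)\phi(f)+\beta(r)\,d\phi(f)$. Since
$\phi(\{x_a,z\})=\{x_a,z\}+\xi_a\,dz$, formula \eqref{expand} gives
\begin{equation}\label{ab}
\begin{aligned}
\alpha(r)&=\phi(r_0)+\sum_a\big(\alpha(r_a)\ad x_a+\beta(r_a)\ad\xi_a\big),\\
\beta(r)&=\sum_a\big(\alpha(r_a)\xi_a+\beta(r_a)\ad x_a\big).
\end{aligned}
\end{equation}
In particular, $\alpha(r),\beta(r)\in U^\circ$ if $r$ is proper.

\begin{lemma}\label{peel}
Let $k\ge1$ and $\alpha(r)\in U_{\ge k}$. Then $r_0\in I^k$,
$r_a\in I^{k-1}$, and $\beta_{k-1}(r)=\sum_a\alpha_{k-1}(r_a)\xi_a$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{free} and the first line of
\eqref{ab}. The third then follows from the second line.
\end{proof}

\section{The leading terms of the map $\phi$}

Our next task is to compute $I^j/I^{j+1}$ in weights $w\ge2j+1$. Adjoin
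to $B$ a free odd Poisson generator $\epsilon$. Let $\delta$ be the even
Poisson derivation from $B$ to the enlarged algebra with
$\delta x_a=\epsilon\xi_a$, $\delta\xi_a=0$, and put
$\Delta=\delta-\epsilon d$. This is a derivation of the product which
kills $x_a$ and $\xi_a$ and preserves the level. We define $\Delta$ on
$U$ by $(\Delta\gamma)(dz)=\Delta(\gamma(dz))$. Then
$(\Delta\gamma)(u)=\Delta(\gamma(u))$ whenever $\delta u=du=0$. Set
$$
\Gamma=B^\circ\cap\ker\Delta,\qquad \cK=U^\circ\cap\ker\Delta.
$$
Note that $\cK$ is stable under right multiplication by the $\xi_a$.

\begin{lemma}\label{gauge}
If $f\in I^j$, then $\Delta\phi_j(f)=0$. If $r\in I^j$ is a proper
operator, then $\alpha_j(r)\in\cK$.
\end{lemma}

\begin{proof}
Let $\delta'$ be the even Poisson derivation with
$\delta'x_a=\epsilon\xi_a$ and $\delta'\xi_a=\{\epsilon,x_a\}$. Consider
the even elements $u\in B$ such that
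$$
\delta'u=\epsilon\,du,\qquad \delta'du=\{\epsilon,u\}.
$$
They include the $x_a$. If $u,v$ are two of them, then
$\delta'(uv)=\epsilon\,d(uv)$ and
$\delta'd(uv)=\{\epsilon,uv\}+(du\,\epsilon+\epsilon\,du)dv=\{\epsilon,uv\}$.
For $h=\{u,v\}'$ we have $dh=\{du,v\}+\{u,dv\}$, and
\begin{align*}
\delta'h&=\{\epsilon\,du,v\}+\{u,\epsilon\,dv\}+\{\epsilon,u\}dv+du\{\epsilon,v\}
=\epsilon\,dh,\\
\delta'dh&=\{\epsilon,\{u,v\}\}+\{du,\epsilon\,dv\}+\{\epsilon\,du,dv\}
=\{\epsilon,h\}.
\end{align*}
Hence $\delta'\phi(f)=\epsilon\,d\phi(f)$ for all $f\in P$. Since
$\delta'-\delta$ raises the level, the component of level $j$ of this
equation is the first claim. For the second, take the terms not involving
$dz$ in $\Delta\phi_j(r)=0$; they give $(\Delta\alpha_j(r))z=0$.
\end{proof}

To find $\Gamma$ and $\cK$ we need some linear algebra. Let
$Z_s^t\subset\wedge^tV\otimes V^{\otimes s}$ be the common kernel of the
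$s$ maps to $\wedge^{t+1}V\otimes V^{\otimes(s-1)}$ which multiply one
tensor factor into $\wedge^tV$. We identify $\wedge V$ with $E$, so that
$\bigoplus_tZ_s^t$ is an $E$-module. We write $\Sch_\lambda$ for the
Schur functor and $[\lambda]$ for the irreducible representation of the
symmetric group attached to a partition $\lambda$. The partition
$\lambda+(1^t)$ is $\lambda$ with a new first column of length $t$.

\begin{lemma}\label{Z}
Let $t\ge s$.
\begin{enumerate}
\item[(i)] $Z_s^t\cong\bigoplus_{|\lambda|=s}\Sch_{\lambda+(1^t)}V\otimes[\lambda]$
as a $GL(V)\times S_s$-module.
\item[(ii)] $Z_s^t$ is spanned by the elements
$\omega\,\tau_1\otimes_E\cdots\otimes_E\tau_s$, where
$\omega\in\wedge^{t-s}V$ and each $\tau_l$ has the form
$\xi_b\otimes x_c+\xi_c\otimes x_b$.
\item[(iii)] The Koszul complex
$Z_s^t\otimes S^2V\to Z_s^{t+1}\otimes V\to Z_s^{t+2}$ is exact.
\end{enumerate}
\end{lemma}

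\begin{proof}
These are statements about natural maps of polynomial functors, so it is
equivalent to prove them for purely odd spaces of large dimension. This
exchanges exterior and symmetric powers and transposes all diagrams.

After this change, $Z_s^t=H^0(\mathbb P,\cR^{\otimes s}(t))$, where
$\mathbb P={\rm Proj}\Sym V$ and $\cR$ is the kernel of
$V\otimes\cO_{\mathbb P}\to\cO_{\mathbb P}(1)$. By Bott's theorem
(\cite{W}, Chapter 4), $H^0(\Sch_\kappa\cR(t))=\Sch_{(t,\kappa)}V$ for
$t\ge\kappa_1$, and $H^1(\Sch_\kappa\cR(t))=0$ for $t\ge\kappa_1-1$. This
gives (i).

Now use the exact sequence
$$
0\to\wedge^2\cR\to\wedge^2V\otimes\cO_{\mathbb P}\to\cR(1)\to0.
$$
It shows that the span in (ii), which is a $GL(V)\times S_s$-submodule,
generates the bundle $\cR^{\otimes s}(t)$. The summands in (i) are
irreducible, pairwise nonisomorphic, and are the sections of the
different $S_s$-isotypic summands of this bundle. So the span contains
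all of them.

Finally, the kernel of the second map in (iii) is
$H^0(\cR\otimes\cR^{\otimes s}(t+1))$. By the same sequence, the homology
embeds into $H^1(\wedge^2\cR\otimes\cR^{\otimes s}(t))$. This vanishes,
since every $\Sch_\kappa\cR$ occurring here has
$\kappa_1\le s+1\le t+1$.
\end{proof}

Grade $B^\circ$ and $U^\circ$ by the number $p$ of factors from
$\ell'(V\oplus dV)$. The \emph{leading term} of an element is its nonzero
component with the least $p$.

To apply $\delta$ to a Lie monomial $u$ of length at least $2$, we
replace a letter $x_a$ by $\epsilon\xi_a$ in all possible ways and expand
by the Leibniz rule. The terms in which $\epsilon$ comes out of the
brackets as a scalar add up to $\epsilon\,du$. Denote by $\iota u$ the
sum of the terms in which $\xi_a$ comes out as a scalar. Every other term
is a product of two Lie monomials of length at least $2$. So on
$B^\circ$, and likewise on $U^\circ$, we have
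$$
\Delta=\iota+\Delta',
$$
where $\iota$ is $E$-linear and preserves $p$, while $\Delta'$ raises $p$.

Define the integers $m_{j\nu}$ by
$\Lambda_j=\bigoplus_\nu(\Sch_\nu V)^{\oplus m_{j\nu}}$ for $\dim V$
large. They vanish unless $|\nu|\le2j$. The character formula for the
free Lie algebra expresses them through Schur functions $s_\nu$, power
sums $p_r$ and the M\"obius function:
$$
\sum_{j,\nu}m_{j\nu}u^js_\nu=\exp\Big(\sum_{r\ge1}\sum_{l\ge2}\sum_{e\mid l}
\frac{\text{\rm M\"ob}(e)}{rl}\,u^{r(l-1)}p_{re}^{l/e}\Big).
$$

\begin{proposition}\label{gamma}
Let $m\ge2j$.
\begin{enumerate}
\item[(i)] The leading terms of the elements of $\Gamma_j^m$ span the
kernel of $\iota$ in $(B^\circ)_j^m$. The same holds for $\cK_j^m$ and
$(U^\circ)_j^m$.
\item[(ii)] $\Gamma_j^m$ is spanned by the elements
$\pi H(df_1,\ldots,df_m)$, where $f_l\in\cO$ and $H$ is a multilinear
Poisson polynomial with $j$ brackets.
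\item[(iii)] As a $GL(V)$-module,
\begin{equation}\label{char}
\Gamma_j^m\cong\bigoplus_{\nu,\lambda,\mu}
\big(\Sch_{\lambda+(1^{m-|\mu|})}V\otimes\Sch_{\mu'}V\big)^{\oplus m_{j\nu}c^\nu_{\lambda\mu}},
\end{equation}
where $c^\nu_{\lambda\mu}$ are the Littlewood--Richardson coefficients
and $\mu'$ is the transpose of $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
The leading term of an element of $\ker\Delta$ lies in $\ker\iota$. To
prove the converse, fix $p$ and consider the component of
$(B^\circ)_j^m$ with $s$ letters $x$ and $q$ letters $\xi$ inside the
brackets. It equals
$$
\big(\mathsf L\otimes\wedge^tV\otimes V^{\otimes s}\otimes(dV)^{\otimes q}\big)_{S_s\times S_q},
\qquad t=m-q,
$$
where $\mathsf L$ is the multilinear part of $\Sym^p\ell'$ in $s+q=j+p$
variables. Since $p\le j$, we have $s+q\le2j\le m$, that is, $t\ge s$.
The map $\iota$ is induced by the direct sum of the $s$ maps defining
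$Z_s^t$. So its kernel on this component is
\begin{equation}\label{keriota}
\big(\mathsf L\otimes Z_s^t\otimes(dV)^{\otimes q}\big)_{S_s\times S_q}.
\end{equation}

By Lemma \ref{Z}(ii), this space is spanned by the elements
$\omega\,G(\tau_1,\ldots,\tau_s,\xi_{e_1},\ldots,\xi_{e_q})$. Here
$G\in\mathsf L$, $\omega$ is a monomial of degree $t-s$ in $E$,
$\tau_l=\xi_{b_l}x_{c_l}+\xi_{c_l}x_{b_l}$, and the $\xi$'s in $\tau_l$
are treated as scalars. By the Leibniz rule, such an element agrees, up
to terms with larger $p$, with
$$
\pi\big(\omega\,G(d(x_{b_1}x_{c_1}),\ldots,d(x_{b_s}x_{c_s}),dx_{e_1},\ldots,dx_{e_q})\big).
$$
This has the form described in (ii). Every element of that form is in
$\Gamma$, because the Poisson derivations $\delta$ and $d$ both kill $df$
for $f\in\cO$, and $\pi$ commutes with $\Delta$. This proves (i) for
$\Gamma$, and (ii).

The same argument proves (i) for $\cK$. We take for $\mathsf L$ the
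multilinear part of level $j$ of $\Sym^p\ell'\otimes T$ in $s+q$
variables, where again $s+q=j+p\le2j$, and let $G$ act on $dz$.

Finally, (iii) follows from (i), Lemma \ref{Z}(i), and the decomposition
$\Sch_\nu(V\oplus dV)=\bigoplus(\Sch_\lambda V\otimes\Sch_{\mu'}V)^{\oplus c^\nu_{\lambda\mu}}$.
\end{proof}

\begin{lemma}\label{closed}
Let $m\ge2j+2$ be even. Then every element of $P(dV)\subset B$ of level
$j$ and degree $m$ belongs to $\phi_j(I^j)$.
\end{lemma}

\begin{proof}
Put $D_a=\ad\xi_a$ and $\theta_{ab}=\{\xi_a,\xi_b\}=\theta_{ba}$. In $U$
we have $D_a\xi_b+\xi_bD_a=\theta_{ab}$, and $\theta_{ab}$ commutes with
the $\xi_c$. Our element is a linear combination of elements
$\gamma(\xi_e)$, where $\gamma$ is a word with $j$ letters $D$ and
$m-1-j$ letters $\xi$. The excess of $\xi$'s over $D$'s is odd and
positive.

Call the words $\xi_a\xi_b$ and $\xi_aD_b$ \emph{blocks}. Move the
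$\xi$'s in $\gamma$ so that one stands in front, one stands before each
$D$, and the rest stand in pairs. Each error term has a $\theta$ in place
of one $D$ and one $\xi$. By induction on the number of $D$'s, $\gamma$
is a combination of words which consist of one letter $\xi$ followed by a
product of blocks and $\theta$'s.

Set $T_{abc}=\xi_aD_b\xi_c=\xi_a\theta_{bc}-\xi_a\xi_cD_b$. Then
$$
2\xi_a\theta_{bc}=(T_{abc}+T_{cba})+(T_{acb}+T_{bca})-(T_{bac}+T_{cab}).
$$
So both $\xi_a\theta_{bc}$ and $\xi_a\xi_cD_b$ are combinations of the
$T$'s. Thus a $\xi$ followed by a block or a $\theta$ is a combination of
words consisting of a block followed by a $\xi$. Applying this
repeatedly, we may assume that $\gamma$ is a product of blocks followed
by one letter $\xi_a$.

Now $\xi_a\xi_e=\phi_0(y_{ae})$, so it remains to realize the action of
blocks. Suppose that $f\in I^l$ and $\phi_l(f)\in P(dV)$. Then
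$y_{ab}f\in I^l$ and $\phi_l(y_{ab}f)=\xi_a\xi_b\phi_l(f)$. Also, with
$u=\phi(f)$,
$$
\phi(\{x_a,\{x_b,f\}\})=\xi_aD_bu+\{x_a,\{x_b,u\}\}+\{x_a,\xi_b\,du\}+\xi_a\{x_b,du\}.
$$
Since $du\in B_{\ge l+1}$, the last three terms have level at least
$l+2$. So $\{x_a,\{x_b,f\}\}$ lies in $I^{l+1}$, and its image under
$\phi_{l+1}$ is $\xi_aD_b\phi_l(f)$.
\end{proof}

We write $\Gamma_j[w]=\Gamma_j^{2(w-j)}$.

\begin{theorem}\label{image}
For $w\ge2j+1$, the map $\phi_j$ induces an isomorphism
$$
(I^j\cap\Lambda_w)/(I^{j+1}\cap\Lambda_w)\cong\Gamma_j[w].
$$
\end{theorem}

\begin{proof}
The map is injective by definition, and lands in $\Gamma_j[w]$ by Lemma
\ref{gauge}. Put $m=2(w-j)\ge2j+2$, and let $H$ be as in Proposition
\ref{gamma}(ii). By Lemma \ref{closed}, applied to $m$ new variables
$z_l$, we have $H(dz_1,\ldots,dz_m)=\phi_j(f)$ with $f\in I^j$, and we
may take $f$ of weight $w$. Substituting $z_l\mapsto f_l$ and applying
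$\pi$, we see that $\pi H(df_1,\ldots,df_m)$ is in the image. Such
elements span $\Gamma_j[w]$.
\end{proof}

We will also need to lift relations between leading terms.

\begin{proposition}\label{syz}
Let $w\ge2j+2$. Let $g_1,\ldots,g_n\in I^j_{w-1}$ be proper operators
such that $\sum_c\alpha_j(g_c)\xi_c=0$. Then there are operators
$\rho_{abc}=\rho_{acb}\in I^j_{w-2}$ with
$$
\alpha_j(g_c)=\sum_{a,b}\alpha_j(\rho_{abc})\xi_a\xi_b .
$$
\end{proposition}

\begin{proof}
Put $m=2(w-1-j)-1\ge2j+1$. By Lemma \ref{gauge},
$\alpha_j(g_c)\in\cK_j^{m+1}$. Consider the Koszul complex
$$
\cK_j^m\otimes S^2V\to\cK_j^{m+1}\otimes V\to\cK_j^{m+2}
$$
defined by right multiplication by the $\xi_a$. Up to sign and terms with
larger $p$, this multiplication is the multiplication in the factor $E$
of $U^\circ$. By Proposition \ref{gamma}(i) and \eqref{keriota}, the
associated graded complex with respect to $p$ is a sum of complexes
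obtained from those of Lemma \ref{Z}(iii), with $t\ge s$, by tensoring
with fixed spaces and taking coinvariants. So it is exact. The filtration
is finite, so the original complex is exact too. Therefore
$$
\alpha_j(g_c)=\sum_b\kappa_{bc}\xi_b,\qquad
\kappa_{bc}=\kappa_{cb}\in\cK_j^m.
$$

It remains to write any $\kappa\in\cK_j^m$ as
$\sum_a\alpha_j(r_a)\xi_a$ with $r_a\in I^j_{w-2}$. The element
$\kappa(dz)$ lies in the space $\Gamma_j[w-1]$ built from $V\oplus\C z$.
By Theorem \ref{image}, $\kappa(dz)=\phi_j(r)$ for some
$r\in I^j_{w-1}$, which we may take to be linear in $z$. Then
$\alpha(r)\in U_{\ge j+1}$ and $\beta_j(r)=\kappa$, so Lemma \ref{peel}
with $k=j+1$ gives the required expression.
\end{proof}

\section{The multiplicative properties of the ideals $I^k$}

Let $\mathsf T\subset P_2$ be the span of the elements
$f_0\{\{f_1,f_2\},f_3\}$ with $f_l\in\cO$. Expanding
$\{\{x_bx_c,x_a\},x_e\}$, we find that
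\begin{equation}\label{quad}
y_{ab}y_{ce}+y_{ac}y_{be}\in\mathsf T.
\end{equation}
For $k\ge1$ and $w\ge2$, let $J^k_w\subset P_w$ be the span of the
elements $\rho(\tau)$, where $\rho\in I^{k-1}_{w-2}$ is an operator and
$\tau\in\mathsf T$. This space is an $\cO$-module, and is stable under
linear substitutions of the variables. We will show that it contains
$I^k_w$ once $w\ge2k$.

\begin{lemma}\label{crux}
If $h\in I^k_{w-1}$ and $a,b$ are variables, then $\{a,b\}h\in J^k_w$.
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo $J^k_w$. Since
$I^k=\cO\otimes(I^k\cap\Lambda)$, we may assume by polarization that $h$
is a multilinear element of $\Lambda$ not involving $a$ and $b$. Choose
a variable $z$ of $h$, and regard $h$ as an operator. By Lemma
\ref{peel}, $h=\sum_ch_c(\{x_c,z\})$ with $h_c\in I^{k-1}_{w-2}$. Hence
\begin{equation}\label{bracket}
h(\{f_1,f_2\})\equiv0\qquad\text{for all }f_1,f_2\in\cO.
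\end{equation}
This applies to every multilinear element of $I^k\cap\Lambda_{w-1}$ and
each of its variables.

For new variables $u,v$, put $h'(u,v)=h(uv)-u\,h(v)-v\,h(u)$. This is a
multilinear element of $I^k_{w-1}$. It vanishes when any variable is set
to $1$, so it lies in $\Lambda$. Using \eqref{bracket} for $h$ and $h'$,
we get
$$
0\equiv h(\{a,bz\})=h(\{a,b\}z)+h(b\{a,z\})\equiv\{a,b\}h(z)+\{a,z\}h(b).
$$
So the class of $\{a,b\}h$ changes sign under the transposition of $b$
with any variable of $h$. These transpositions generate a group
containing all permutations of the variables of $h$. Therefore
$\{a,b\}h\equiv\{a,b\}\,{\rm Alt}(h)$, where ${\rm Alt}$ is the
antisymmetrizing projector.

By the PBW theorem, the multilinear part of $P$ of degree $m$ is the
regular representation of $S_m$. Its alternating elements thus form a
line. This line is spanned by ${\rm Alt}(y_{12}y_{34}\cdots)$, where the
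last factor is $x_m$ if $m$ is odd, and $\phi_0$ does not vanish on this
element. Since ${\rm Alt}(h)\in I^k\subset I^1$, we conclude that
${\rm Alt}(h)=0$.
\end{proof}

\begin{theorem}\label{key}
If $k\ge1$ and $w\ge2k$, then $I^k_w\subset J^k_w$.
\end{theorem}

\begin{proof}
As above, it suffices to treat a multilinear element
$g\in I^k\cap\Lambda_w$. Call one of its variables $z$ and the others
$x_1,\ldots,x_n$, and put $j=k-1$. By Lemma \ref{peel},
$$
g=\sum_cg_c(\{x_c,z\}),\qquad g_c\in I^j_{w-1},\qquad
\sum_c\alpha_j(g_c)\xi_c=\beta_j(g)=0,
$$
and the operators $g_c$ are proper. Since $w\ge2j+2$, we can choose
$\rho_{abc}$ as in Proposition \ref{syz}. Define operators
$$
r_c(z)=g_c(z)-\sum_{a,b}\rho_{abc}(y_{ab}z).
$$
For any operator $\rho$, the value of $\alpha$ on $\rho(y_{ab}z)$ is
$\alpha(\rho)\phi(y_{ab})+\beta(\rho)\,d\phi(y_{ab})$. Moreover,
$\phi(y_{ab})-\xi_a\xi_b$ and $d\phi(y_{ab})$ have level $1$. So the
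choice of $\rho_{abc}$ ensures that $\alpha(r_c)\in U_{\ge k}$. By Lemma
\ref{peel} again,
$$
r_c(z)=h_cz+\sum_er_{ce}(\{x_e,z\}),\qquad h_c\in I^k_{w-1},\quad
r_{ce}\in I^{k-1}_{w-2}.
$$
Using the symmetry $\rho_{abc}=\rho_{acb}$, we obtain
\begin{align*}
g={}&\frac12\sum_{a,b,c}\rho_{abc}\big(y_{ab}\{x_c,z\}+y_{ac}\{x_b,z\}\big)\\
&+\sum_{c,e}r_{ce}\big(\{x_e,\{x_c,z\}\}\big)+\sum_ch_c\{x_c,z\}.
\end{align*}
The first sum is in $J^k_w$ by \eqref{quad}, the second by definition,
and the third by Lemma \ref{crux}.
\end{proof}

\section{Description of $Q_{n,i}$ for all $i$}

To pass from Theorem \ref{key} to the ideals $M_i$, we use the following
result of Bapat and Jordan.

\begin{theorem}[\cite{BJ}, Theorem 1.3 and Corollary 1.4]\label{BJthm}
In any associative algebra over $\C$, for odd $j$ and any $l$, the spaces
$M_jM_l$ and $M_lM_j$ lie in $M_{j+l-1}$, and $[M_j,L_l]\subset L_{j+l}$.
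\end{theorem}

\begin{corollary}\label{subst}
If $f\in M_l$ is linear in a variable $z$ and $g\in M_3$, then the result
$f(g)$ of substituting $g$ for $z$ lies in $M_{l+2}$.
\end{corollary}

\begin{proof}
For $l=1$ this is clear. For $l\ge2$ we may assume that
$f=a[\ldots[b_1,b_2],\ldots,b_l]a'$, where $a,a',b_s$ are monomials and
exactly one of them contains $z$. If this one is $a$ or $a'$, then
$f(g)\in M_3M_l+M_lM_3\subset M_{l+2}$. Otherwise the Jacobi identity
allows us to assume that it is $b_1$, and we use $[M_3,L_1]\subset L_4$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\ge1$, $i\ge2$ and $k=\lfloor(i-1)/2\rfloor$.
\begin{enumerate}
\item[(i)] $M_{n,i}=F^{i-1}A_n\cap\Phi^{-1}(F^kC_n)$. That is, $Q_{n,i}$
is the subalgebra of
$$
A_n/F^{i-1}A_n\ \times\ (C_n^{\rm ev}/F^kC_n^{\rm ev},*)
$$
generated by the elements $(x_a,x_a)$.
\item[(ii)] $\gr M_{n,i}=\bigoplus_{w\ge i-1}I^k_w$. Thus the algebra
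$\Lambda_{n,i}$ is the quotient of $\Lambda$ by the ideal
$I^k\cap\Lambda_{\ge i-1}$.
\item[(iii)] As a $GL(n)$-module,
$$
\Lambda_{n,i}\cong\bigoplus_{w\le i-2}\Lambda_w\ \oplus
\bigoplus_{w\ge i-1}\ \bigoplus_{j<k}\Gamma_j[w],
$$
where $\Gamma_j[w]=\Gamma_j^{2(w-j)}$ is given by \eqref{char}.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $I^k_w\subset\gr M_i$ for $w\ge i-1$. We argue by
induction on $i\ge1$, for all $V$ at once. For $i=1,2$ we have $k=0$, and
the claim holds because $M_1=A$ and $M_2=F^1A$.

Let $i\ge3$. Since $w\ge i-1\ge2k$, Theorem \ref{key} reduces us to an
element $\rho(\tau)$ with $\rho\in I^{k-1}_{w-2}$ and $\tau\in\mathsf T$.
By the induction hypothesis for $i-2$, the operator $\rho$ is the symbol
of an element $\tilde\rho\in M_{i-2}\cap F^{w-2}$, which we may take to
be linear in $z$. By the definition of $\mathsf T$, the element $\tau$ is
the symbol of some $\tilde\tau\in M_3\subset F^2$. Then
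$\tilde\rho(\tilde\tau)\in F^w$ has symbol $\rho(\tau)$, and it lies in
$M_i$ by Corollary \ref{subst}. This proves the claim.

Let $N=F^{i-1}A\cap\Phi^{-1}(F^kC)$. By Lemma \ref{easy}, $M_i\subset N$.
By \eqref{grin} and the claim,
$$
\gr N\subset\bigoplus_{w\ge i-1}I^k_w\subset\gr M_i .
$$
Both $M_i$ and $N$ are graded by degree, and $F^\bullet$ is finite in
each degree. So $M_i=N$, which gives (i) and (ii).

For $w\ge i-1$, the module $\Lambda_w/(I^k\cap\Lambda_w)$ has a
filtration with quotients $(I^j\cap\Lambda_w)/(I^{j+1}\cap\Lambda_w)$,
$j<k$. Here $w\ge2k>2j+1$, so Theorem \ref{image} applies and gives
(iii).
\end{proof}

For $i=3$, part (i) contains the injectivity of the Feigin--Shoikhet map.
For $i=4$ it then says that $M_{n,4}=F^3A_n\cap M_{n,3}$, which is
another form of the main theorem of \cite{EKM}. The first two families in
(iii) are $\Gamma_0[w]=\wedge^{2w}V$ and
$$
\Gamma_1[w]=\Sch_{(2,2,1^{2w-4})}V\ \oplus\
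\big(\Sch_{(2,1^{2w-4})}V\otimes V\big)\ \oplus\
\big(\wedge^{2w-4}V\otimes S^2V\big).
$$

\begin{corollary}
Let $i\ge3$. The equality $M_{n,i}=F^{i-1}A_n$ holds if and only if
$n\le3$, or $i$ is even and $n\le5$.
\end{corollary}

\begin{proof}
The equality holds exactly when all the $\Gamma_j[w]$ in Theorem
\ref{main}(iii) vanish. In \eqref{char}, the added column has length
$$
2(w-j)-|\mu|\ge2w-4j\ge2(i-1)-4(k-1).
$$
The right side is $4$ for odd $i$ and $6$ for even $i$. It is attained
for $w=i-1$, $j=k-1$, $\lambda=\emptyset$, $\mu=\nu=(1^{2j})$, which
gives the summand $\wedge^4V\otimes S^{2j}V$ or
$\wedge^6V\otimes S^{2j}V$, respectively.
\end{proof}

The case $n\le3$ is Pchelintsev's product theorem \cite{P1}.

Let $c_m(i)$ be the $m$-th codimension of the identity of Lie nilpotency,
i.e., the dimension of the multilinear part of degree $m$ in $Q_{m,i}$.
Estimates for these numbers were obtained in \cite{G,P2,H2}. Theorem
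\ref{main} determines them exactly, and in particular gives the
following.

\begin{corollary}
Let $i\ge3$. There are polynomials $R,R'$ such that
$c_m(i)=2^mR(m)+R'(m)$ for large $m$, and
$$
c_m(i)\sim\frac{m^{2k-2}\,2^{m-k}}{(k-1)!}\qquad(m\to\infty).
$$
\end{corollary}

\begin{proof}
Let $\gamma_m$ be the dimension of the multilinear part of degree $m$ in
$\Lambda_{m,i}$, so that $c_m(i)=\sum_l\binom ml\gamma_l$. For large $m$,
only the $\Gamma_j[w]$ contribute to $\gamma_m$. A summand of
\eqref{char} with given $j,\nu,\lambda,\mu$ occurs in degree $m$ for one
value of $w$ if $m-|\lambda|$ is even, and for none otherwise. It
contributes $\binom m{|\mu|}\dim[\mu]\dim[\lambda+(1^{m-|\nu|})]$. By the
hook formula, this is a polynomial in $m$ of degree $|\nu|$ with leading
coefficient $\dim[\lambda]\dim[\mu]/(|\lambda|!\,|\mu|!)$.

The largest degree is $2j$ with $j=k-1$. It comes from
$\Sym^j(\wedge^2V)$, whose multilinear part has dimension
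$(2j)!/(2^jj!)$. Hence $\gamma_m=a(m)+(-1)^mb(m)$ for large $m$, where
$a,b$ are polynomials and the leading term of $a$ is
$$
\frac12\cdot\frac{(2j)!}{2^jj!}\sum_{s=0}^{2j}\frac{m^{2j}}{s!\,(2j-s)!}
=\frac{2^{j-1}}{j!}\,m^{2j}.
$$
Now $\sum_l\binom mla(l)=2^mR(m)$, where the polynomial $R$ has the same
leading term as $a(m/2)$. The sum $\sum_l\binom ml(-1)^lb(l)$ vanishes
for large $m$, and the finitely many exceptional $\gamma_l$ contribute a
polynomial $R'$.
\end{proof}

\section{The $W_n$-module structure on $M_{n,i}/M_{n,i+1}$}

The Lie algebra $W_n$ of polynomial vector fields on $\C^n$ acts on
$M_{n,i}/M_{n,i+1}$ (\cite{EKM}, Section 5). Let $K_{n,i}$ be the kernel
of $\Lambda_{n,i+1}\to\Lambda_{n,i}$, and let
$\widetilde{\mathcal F}_\lambda$ be the $W_n$-module of all polynomial
tensor fields of type $\lambda$. It is shown in the same section that
$K_{n,i}=\bigoplus_\lambda(\Sch_\lambda V)^{\oplus N_\lambda}$ implies
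$M_{n,i}/M_{n,i+1}=\sum_\lambda N_\lambda\widetilde{\mathcal F}_\lambda$
in the Grothendieck group of $W_n$-modules. The multiplicities
$N_\lambda$ were found in \cite{EKM} for $i=3$, and by computer in
\cite{Ke} for some small $n$ and $i$. The following corollary gives all
of them.

\begin{corollary}
For $k\ge1$, we have in the representation ring of $GL(n)$
\begin{align*}
K_{n,2k+1}&=\Lambda_{2k}-\sum_{j<k}\Gamma_j[2k],\\
K_{n,2k+2}&=\Lambda_{2k+1}-\sum_{j<k}\Gamma_j[2k+1]+\sum_{w\ge2k+2}\Gamma_k[w].
\end{align*}
The class of $M_{n,i}/M_{n,i+1}$ is obtained from that of $K_{n,i}$ by
replacing each $\Sch_\lambda V$ with $\widetilde{\mathcal F}_\lambda$.
\end{corollary}

\begin{proof}
Subtract the formulas of Theorem \ref{main}(iii) for $i+1$ and $i$.
\end{proof}

For example, $K_{n,3}=\Lambda_2-\wedge^4V=\Sch_{(2,1)}V+\Sch_{(2,2)}V$,
as in \cite{EKM}, Corollary 4.4. The next two cases are
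$$
K_{n,4}=\Lambda_3-\wedge^6V+\sum_{w\ge4}\Gamma_1[w],\qquad
K_{n,5}=\Lambda_4-\wedge^8V-\Gamma_1[4].
$$

For $i=3$, the module $M_{n,i}/M_{n,i+1}$ is the direct sum of its
composition factors \cite{EKM}. We have not determined the extensions
between the factors for larger $i$.

\end{document}
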